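# An exact criterion for thresholdless edge solitons in periodic arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semi-infinite discrete nonlinear Schrödinger arrays with Kerr nonlinearity and arbitrary periodic couplings and on-site energies. We prove that, in a gap without linear edge states, edge solitons have zero excitation threshold if and only if the Bloch wave at the lower gap edge vanishes on the first missing site. No mirror symmetry is needed. We find the threshold of slightly detuned arrays and prove linear stability at small amplitude under an explicit condition on the bands. For the Su-Schrieffer-Heeger trimer ending in a strong bond, edge solitons are shown to exist throughout the gap, with bounded norm. They form a unique analytic branch when the coupling ratio is at least two.

## I. INTRODUCTION

Localization of light at the end of a waveguide array is a central theme of nonlinear topological photonics [1]. Usually an edge soliton either continues a linear edge state and exists at any small power, or is self-trapped and requires a threshold power [2]. Both situations have been observed in Su-Schrieffer-Heeger trimer (SSH3) arrays [3], whose linear phase diagram is given in Ref. [4].

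A third possibility was found by Johansson [5] for the trimer with couplings $w,v,v,w,v,v,\dots$ and $w>v$. This array has no linear edge state, yet an edge soliton shaped as half a gap soliton bifurcates from a band edge. The evidence was a formal continuum approximation, together with numerical continuation and stability calculations.

Earlier, Bludov, Kartashov and Konotop [6] found thresholdless solitons between two continuous media with matched band edges. Dohnal, Plum and Reichel [7] gave sufficient conditions, in terms of Bloch waves, for interface ground states in the semi-infinite gap. Band-edge bifurcation of bulk solitons is well understood [8,9]. These works do not decide which terminated arrays show the effect of Ref. [5].

Here we answer this question for all periodic nearest-neighbor arrays, and determine how the threshold returns under detuning (Theorem 1). For the trimer we go beyond small amplitudes (Theorem 2). In particular the norm, described in Ref. [5] as diverging at the upper gap edge, stays bounded there. Finally we prove small-amplitude linear stability, also when continuous spectra of opposite Krein signature overlap (Theorem 3).

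## II. THE NONLINEAR PERIODIC MODEL AND ITS LINEAR BAND EDGES

The equations of motion are
$$i\dot\psi_j+(H\psi)_j+|\psi_j|^2\psi_j=0,\qquad (H\psi)_j=t_{j-1}\psi_{j-1}+h_j\psi_j+t_j\psi_{j+1},$$
for $j\ge1$, with $\psi_0=0$. The coefficients $t_j>0$ and $h_j\in\mathbb R$ have period $N$. A *soliton* is a nonzero solution $\psi=ue^{i\lambda t}$ with finite norm $P=\sum|u_j|^2$. Since $u_1$ determines $u$, we may take $u$ real, so that
$$\lambda u=Hu+u^3. \tag{1}$$

We use the following facts from Floquet theory [10]. The spectrum $\sigma(H)$ consists of finitely many bands (touching bands are counted as one) and isolated eigenvalues. The closure of each finite gap contains exactly one frequency at which a Floquet solution vanishes at $j=0$. This frequency is an eigenvalue precisely when that solution decays. The semi-infinite gaps contain no such frequency.

At a band edge $\lambda_*$ the linear solutions are $\varphi_j$ and $j\varphi_j+\rho_j$. Both $\varphi$ and $\rho$ are periodic, after doubling $N$ if necessary. Writing $\langle\cdot\rangle$ for the mean over a period, we choose $\langle\varphi^2\rangle=1$ and $\langle\varphi\rho\rangle=0$. At nearby frequencies $z$ the Floquet solutions are $e^{-\kappa j}\pi_j(\kappa)$, with $\pi$ periodic in $j$, analytic in $\kappa$, and
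$$\pi(\kappa)=\varphi-\kappa\rho+O(\kappa^2),\qquad z=\lambda_*+D\kappa^2+O(\kappa^4). \tag{2}$$
The constant $D$ equals the Wronskian $t_j(\varphi_j\varphi_{j+1}+\varphi_j\rho_{j+1}-\varphi_{j+1}\rho_j)$, as follows from Green's identity for $\varphi$ and $e^{-\kappa j}\pi_j$.

From now on $\lambda_*$ is the upper edge of a band, so $D>0$, and $\lambda$ lies in the gap above it. We set
$$\lambda=\lambda_*+D\varepsilon^2,\qquad P_0=\frac{2D}{\langle\varphi^4\rangle},\qquad \gamma=-\frac{\varphi_0}{\rho_0}.$$

We call a band edge *resonant* if $\varphi_0=0$. This is the virtual state of linear scattering theory [11]. Equivalently, the first $N-1$ sites have an eigenvector $\chi$ at that frequency with
$$t_{N-1}|\chi_{N-1}|=t_N|\chi_1|. \tag{3}$$
Near a resonance, $\pi_0(\kappa)$ vanishes at $\kappa\simeq-\gamma$. Hence the gap contains a linear edge state for small $\gamma<0$, and none for small $\gamma\ge0$.

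## III. THE NONLINEARITY-INDUCED EDGE MODE

### A. Continuous gap soliton limit

Weak solitons far inside the array should not count as edge modes. We therefore fix $0<\delta<1$ and call a soliton *attached* if its power in the first unit cell is at least $\delta^2$ times that in any other cell. The threshold $P_\delta$ is the infimum of $P$ over attached solitons with frequency anywhere in the gap.

**Theorem 1.** *Suppose the gap above $\lambda_*$ contains no eigenvalue of $H$.*

*(a) $P_\delta=0$ if and only if $\varphi_0=0$.*

*(b) If $\varphi_0=0$, then for each small $\varepsilon$ there is, up to sign, exactly one soliton with $P<\frac32P_0\varepsilon$. It satisfies*
$$u_j=\varepsilon\sqrt{P_0}\,\big[\varphi_j\operatorname{sech}(\varepsilon j)+O(\varepsilon e^{-\varepsilon j/2})\big],\qquad P=P_0\varepsilon+O(\varepsilon^2). \tag{4}$$
*If $\varphi_0\ne0$, there is no such soliton for small $\varepsilon$.*

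*(c) As arrays with $\gamma>0$ approach a resonant array,*
$$P_\delta=P_0\Big(1+\frac1{\sqrt{1-\delta^2}}+o(1)\Big)\gamma . \tag{5}$$

*Exact envelope equations.* Define $X_j,Y_j$ by
$$u_j=\varphi_jX_j+\rho_jY_j,\qquad u_{j+1}=\varphi_{j+1}(X_j+Y_j)+\rho_{j+1}Y_j.$$
The determinant of this transformation is $D/t_j\neq0$. With $F_j=D\varepsilon^2u_j-u_j^3$, variation of constants turns (1) into
$$X_j=X_{j-1}+Y_{j-1}-\frac{\rho_jF_j}D,\qquad Y_j=Y_{j-1}+\frac{\varphi_jF_j}D,\qquad \varphi_0X_0+\rho_0Y_0=0. \tag{6}$$

*Limits of small solitons.* Consider solitons with $m=\max|u_j|\to0$. The arrays may vary, provided they converge. By (1), the operator $u(\lambda-H)^{-1}u$ has eigenvalue 1. It is bounded above by $m^2/(\lambda-\lambda_*)$, so $D\varepsilon^2\le m^2$ and $|F_j|\le m^3$.

Summing (6) over $L=\lceil1/m\rceil$ sites gives $X_{j+L}-X_j=LY_j+O(m)$. Since $X=O(m)$, it follows that
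$$Y_j=O(m^2)\quad\text{uniformly in }j. \tag{7}$$

Take the scale $\eta=m$, or $\eta=\varepsilon$ when $m=O(\varepsilon)$. Put $X=\sqrt{P_0}\,\eta x$, $Y=\sqrt{P_0}\,\eta^2y$ and $\nu=\varepsilon^2/\eta^2$. Then $x,y,\nu$ are bounded, and one period of (6) reads
$$(x,y)_{j+N}=(x,y)_j+N\eta\,(y,\ \nu x-2x^3)_j+O(\eta^2). \tag{8}$$
The remainder is a polynomial in $(x,y)$ which vanishes at the origin.

Regard $(x,y)$ as a function of $s=\eta j$, with any choice of origin. By the Arzelà-Ascoli theorem, a subsequence converges locally uniformly to a solution of
$$x''=\nu x-2x^3,\qquad y=x',$$
on a line or half-line. Moreover,
$$\liminf \frac{P}{P_0\eta}\ge\int x^2\,ds. \tag{9}$$
A nonzero square-integrable solution requires $\nu>0$. Thus $P=O(m)$ implies $m=O(\varepsilon)$, and with $\eta=\varepsilon$ every nonzero limit is $\pm\operatorname{sech}(s-s_0)$.

*Construction.* Let $\eta=\varepsilon$, and let $\tau=\gamma/\varepsilon\in[0,1)$ be fixed. The boundary condition is $y_0=\tau x_0$. It is satisfied by $x=\operatorname{sech}(s-s_0)$ with $\tanh s_0=\tau$. Use the supremum norm with weight $e^{s/2}$. In this norm, the profile solves (8), divided by $N\varepsilon$, with error $O(\varepsilon)$.

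Up to $O(\varepsilon)$, the linearized problem is Euler's scheme for $\xi''=(1-6x^2)\xi$. On $s\ge s_1$, with $s_1$ large, it is a small perturbation of a constant saddle with rates $\pm1$. There it has a uniformly bounded right inverse and a one-dimensional kernel. On $[0,s_1]$ Euler's scheme converges, so the kernel tends to $\xi=x'$. This function violates the boundary condition, because
$$\xi'(0)-\tau\xi(0)=x(0)\big[1-2x(0)^2-\tau^2\big]=-x(0)^3\ne0 .$$
The linearized boundary value problem is therefore uniformly invertible. The contraction principle gives an exact solution at distance $O(\varepsilon)$ from the profile, unique in a ball of fixed radius. Its norm is
$$P=P_0(\varepsilon+\gamma)+O(\varepsilon^2). \tag{10}$$
For $\gamma=0$ this is (4).

*Proof of (a).* The soliton (4) is attached for small $\varepsilon$, which proves sufficiency. Conversely, attached solitons with $P\to0$ have $m\to0$ and $|X_0|\ge \mathrm{const}\cdot m$. By (7) and the boundary condition,
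$$|\varphi_0|\le \mathrm{const}\cdot m, \tag{11}$$
so $\varphi_0=0$.

*Proof of (b).* Let $P<\frac32P_0\varepsilon$ and $\varepsilon\to0$. Then $P=O(m)$, so we may take $\eta=\varepsilon$. A nonzero limit on a full line would contribute 2 to (9), which is excluded. Hence $(x,y)$ converges uniformly to a nonzero solution on the half-line. If $\varphi_0\ne0$, the boundary condition gives $x(0)=0$, which is impossible. If $\varphi_0=0$, it gives $x'(0)=0$, so $x=\pm\operatorname{sech}s$.

Near the origin, the cone $|x+y|>|x-y|$ is invariant and expanding under (8). An orbit that remains near the origin must avoid this cone, and then it decays at least as $e^{-s/2}$. Uniform convergence therefore implies convergence in the weighted norm, and the soliton is the one constructed above.

*Proof of (c).* The constructed solitons are attached if $\tau<\sqrt{1-\delta^2}$, so (10) gives the upper bound. Conversely, attached solitons with $P=O(\gamma)$ have $P=O(m)$ by (11). Their limit at the edge is $\pm\operatorname{sech}(s-s_0)$, with $\tanh s_0=\lim\gamma/\varepsilon$ and $\operatorname{sech}s_0\ge\delta$. Now (9) gives the lower bound. ∎

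### B. Examples

For the trimer $(w,v,v)$ with $h_j=0$ and $w>v$, the dispersion relation is $\lambda^3-(w^2+2v^2)\lambda=2v^2w\cos k$. Hence
$$\sigma(H)=[-w-\mu,-w]\cup[-\mu,\mu]\cup[w,w+\mu],\qquad \mu=\tfrac12\big(\sqrt{w^2+8v^2}-w\big). \tag{12}$$
The resonant edges are $\pm w$. At $\lambda_*=-w$ we have $\varphi=\sqrt{3/2}\,(1,-1,0,\dots)$, $D=9v^2w/[2(w^2-v^2)]$ and $P_0=4D/3$. Equation (4) confirms the amplitude $\sqrt{2(\lambda+w)}$ of Ref. [5] and gives
$$P\simeq v\sqrt{\frac{8w(\lambda+w)}{w^2-v^2}}.$$

For detuned couplings $(w,v+\Delta,v)$ with $\Delta>0$, the linear solution at $-w$ grows by the factor $1+\Delta/v$ per cell. Thus $\gamma\simeq\Delta/3v$, and
$$P_\delta\simeq\frac{2vw\,\Delta}{w^2-v^2}\Big(1+\frac1{\sqrt{1-\delta^2}}\Big).$$

Condition (3) is automatic when the infinite lattice is mirror symmetric about site 0, the setting of Zak's criterion for linear surface states [12]. Symmetry is not necessary, however. For a tetramer with $h_j=0$, at frequency $\sqrt{t_1^2+t_2^2}$, condition (3) reads $t_1t_4=t_2t_3$. The array $(1,2,4,8)$ has no mirror plane, and it supports thresholdless edge solitons in the gap $(\sqrt5,\sqrt{80})$.

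### C. Continuation through the gap of the trimer

Rescale to $v=1$ and write $u_{3n-1}=-a_n$, $u_{3n}=b_n$, $u_{3n+1}=c_n$. Set
$$\omega=-\lambda,\qquad \alpha=w-\omega,\qquad \beta=\omega(w+\omega)-2,\qquad g(r)=\omega r+r^3 .$$
The lower gap $\mu<\omega<w$ is the region $\alpha,\beta>0$. Equation (1) becomes
$$g(a_n)=wc_{n-1}+b_n,\qquad g(b_n)=a_n-c_n,\qquad g(c_n)=wa_{n+1}-b_n, \tag{13}$$
with $b_0=0$.

On the $n$th strong bond let $p=c_{n-1}$ and $q=a_n$, and define
$$M_n=p+q,\quad d_n=q-p,\quad Q_n=p^2-pq+q^2,\quad \Lambda_n=w+\omega+p^2+pq+q^2.$$
Sums and differences of (13) give
$$b_n+b_{n-1}=\Lambda_nd_n,\qquad b_n-b_{n-1}=M_n(Q_n-\alpha), \tag{14}$$
$$w(M_n-M_{n+1})=a_n^3-c_n^3+(w+\omega)b_n^3+\beta b_n . \tag{15}$$
The right side of (15) has the sign of $b_n$. We call a solution *fundamental* if $M_n>0$ and $b_n>0$ for all $n\ge1$. Its bond amplitude $M_n$ then decreases strictly away from the edge.

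**Theorem 2.** *Let $0<v<w$.*

*(a) A fundamental soliton exists for every $\lambda\in(-w,-\mu]$, including the upper gap edge.*

*(b) On compact subsets of this interval, all fundamental solutions obey $|u_j|\le\mathrm{const}/j$. In particular, $P$ stays bounded as $\lambda\to-\mu$.*

*(c) Near $\lambda=-w$, the only fundamental soliton is (4).*

*(d) If $w\ge2v$, there is exactly one fundamental soliton at each $\lambda\in(-w,-\mu)$, and it depends analytically on $\lambda$.*

*Proof of (a).* We shoot from $c_0>\sqrt\alpha$, for which $M_1,b_1>0$. Consider the first nonpositive term of the sequence $M_1,b_1,M_2,b_2,\dots$. We speak of an overshoot if it is an $M_n$, and of an undershoot if it is a $b_n$.

Both sets are open in $(\omega,c_0)$. Indeed, if the first such term is $M_n=0$, then $b_n=b_{n-1}>0$ and $M_{n+1}<0$. If it is $b_n=0$, then $M_{n+1}=M_n>0$ and $b_{n+1}=-b_{n-1}<0$.

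Large $c_0$ overshoots, since $M_2<M_1-b_1^3<0$. At $c_0=\sqrt\alpha$ the solution is constant, with $M_n=2\sqrt\alpha$ and $b_n=0$. There the derivative $\dot b=\partial b/\partial c_0$ satisfies $\dot b_1>0$ and
$$\dot b_{n+1}-2\dot b_n+\dot b_{n-1}=-\frac{2\alpha(3\alpha\omega+\beta)}{w}\,\dot b_n .$$
Such a sequence must take a negative value, so $c_0$ slightly above $\sqrt\alpha$ undershoots.

By connectedness, some $c_0$ gives a fundamental solution. By (15), $b_n\to0$. By (14), $d_n\to0$, and $M_n$ decreases to $0$ or to $2\sqrt\alpha$. The second limit would give $Q_n\ge M_n^2/4>\alpha$, making $b_n$ increasing. Hence $u_j\to0$, and (b) will show that $P<\infty$.

*Proof of (b).* Equation (14) gives $b_{n+i}\ge b_n-i\alpha M_n$. Summing (15) and comparing the sum with an integral, we obtain
$$\alpha M_n^2\ge \frac{b_n^4}4+\frac{\beta b_n^2}{2w}. \tag{16}$$
By the proof of (a), the fundamental pairs $(\omega,c_0)$ over a compact frequency set form a compact set. Dini's theorem gives $M_n\to0$ uniformly on it. Hence $Q_n\le\alpha/2$ beyond a fixed index. From that index on,
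$$b_{n-1}-b_n\ge\tfrac12\alpha M_n\ge\tfrac14\sqrt\alpha\,b_n^2 .$$
This implies that $b_n$, $M_n$ and $d_n$ are all $O(1/n)$.

*Proof of (c).* As $\alpha\to0$, (16) gives $b_n=O(\sqrt\alpha M_n)$. Then (14) at $n=1$ gives $M_1\to0$, so the limit argument of Sec. III A applies. The limiting envelope is nonzero, nonnegative and nonincreasing, with $x'(0)=0$. Thus $\nu>0$, and the envelope is either a half soliton or a constant.

In the constant case put $e_n=M_n-2\sqrt\alpha$. For $n\sqrt\alpha$ bounded, Eqs. (14) and (15) give
$$b_n-b_{n-1}=(2+o(1))\alpha e_n+O(\alpha^{3/2})(b_n+b_{n-1}),\qquad e_n-e_{n+1}=(\beta/w+o(1))\,b_n .$$
After normalization, $b_n$ converges to a sine function of $n\sqrt\alpha$. This contradicts $b_n>0$.

The limit is therefore the half soliton. Monotonicity of $M_n$ makes the convergence uniform, and the proof of Theorem 1(b) identifies the solution with (4).

*Proof of (d).* The Appendix shows that $\lambda-H-3u^2$ is invertible at every fundamental soliton inside the gap. Each one thus lies on a locally unique analytic curve in $\ell^2$. Nearby points of this curve are also fundamental, because $M$ and $b$ have the same strict sign along the decaying linear solution. By (b), convergence of $(\omega,c_0)$ implies convergence in $\ell^2$. Together with compactness, this makes the number of fundamental solitons independent of $\omega$. By (c), the number is one. ∎

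The case $w=2v$ is the one followed numerically through the gap in Ref. [5]. On the semi-infinite lattice the decay length of that branch diverges at the upper gap edge, but its norm does not. Algebraic limiting profiles of finite norm are familiar from continuum gap soliton models.

## IV. LINEAR STABILITY

Insert $\psi=(u+\xi_1e^{-i\Omega t}+\bar\xi_2e^{i\bar\Omega t})e^{i\lambda t}$ and linearize:
$$(\lambda-\Omega-H)\xi_1=u^2(2\xi_1+\xi_2),\qquad(\lambda+\Omega-H)\xi_2=u^2(2\xi_2+\xi_1). \tag{17}$$
The essential spectrum is real, so an instability requires an $\ell^2$ eigenvector with nonreal $\Omega$. For bulk solitons, oscillatory instabilities can arise when modes split from band edges and meet other bands [8]. The hypothesis below excludes this mechanism. We call $2\lambda_*-e$ the *image* of a frequency $e$.

**Theorem 3.** *Let $\lambda_*$ be resonant. Suppose that every eigenvalue of $H$, upper band edge and resonant band edge, other than $\lambda_*$, has its image outside $\sigma(H)$. Suppose also that no two lower band edges are images of each other. Then for small $\varepsilon$ the spectrum of (17) at the soliton (4) is real.*

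By (12), this covers the trimer for all $v<w$ except $v/w=\sqrt{3/8}$. For larger ratios the two continuous spectra in (17) overlap, and the theorem still applies.

*Resolvent estimates.* We use the Birman-Schwinger operator $R(z)=u(z-H)^{-1}u$. Near an interior point of a band, the kernel of $(z-H)^{-1}$ is uniformly bounded, so $\|R\|=O(P)=O(\varepsilon)$.

Near a band edge $e$, use the data (2) belonging to that edge, marked by a superscript. For $j\le l$ and $\operatorname{Re}\kappa>0$, the kernel is
$$\frac{\big[e^{-\kappa(l-j)}\pi^e_j(-\kappa)+r\,e^{-\kappa(l+j)}\pi^e_j(\kappa)\big]\pi^e_l(\kappa)}{2D^e\kappa\,(1+O(\kappa^2))},\qquad r=-\frac{\pi^e_0(-\kappa)}{\pi^e_0(\kappa)}.$$
Here $r=1+O(\kappa)$ at a resonant edge, and $r=-1+O(\kappa)$ otherwise. The kernel is $O(1/|\kappa|)$. At a nonresonant edge it is also $O(j)$.

Hence $R\to0$ if $|\kappa|/\varepsilon\to\infty$. Suppose instead that $\kappa/\varepsilon\to k$, with $k\neq0$ in the resonant case. Writing $S=\operatorname{sech}$, Eq. (4) and dominated convergence give the limiting kernel
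$$R_k(s,s')=\Gamma\,S(s)\,\frac{e^{-k|s-s'|}\pm e^{-k(s+s')}}{2k}\,S(s'),\qquad \Gamma=\frac{P_0\langle(\varphi\varphi^e)^2\rangle}{D^e}. \tag{18}$$
The convergence is in Hilbert-Schmidt norm, after identifying sequences proportional to $\varphi\varphi^e$ in each cell with step functions in $L^2(0,\infty)$.

At a nonresonant lower edge, $\Gamma\le0$ and the sign in (18) is minus. A null vector of $1-2R_k$ would yield a solution of
$$-f''+2|\Gamma|S^2f=-k^2f,\qquad f(0)=0,$$
which is decaying if $\operatorname{Re}k>0$, outgoing if $k\ne0$ is imaginary, and bounded if $k=0$. These cases are excluded by positivity, flux conservation and convexity, respectively. Thus $(1-2R)^{-1}R$ is uniformly bounded near such an edge.

Now suppose that nonreal eigenvalues exist along a sequence $\varepsilon\to0$. Passing to a subsequence, let $\Omega\to\Omega_0$.

*The case $\Omega_0\ne0$.* Take scalar products of (17) with $\xi_1$ and $\xi_2$. The imaginary parts give $\|\xi_1\|=\|\xi_2\|$. If one of $\lambda_*\pm\Omega_0$ lay outside $\sigma(H)$, one component would be $O(\varepsilon^2)$ times the other. So both points lie in $\sigma(H)$.

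By hypothesis, one of them is interior to a band, and the other is either interior or a nonresonant lower edge. From (17),
$$u\xi_{1,2}=(1-2R)^{-1}R\;u\xi_{2,1},\qquad R=R(\lambda\mp\Omega).$$
One of these two operators is bounded and the other is $O(\varepsilon)$. Hence $u\xi_1=u\xi_2=0$, and (17) gives $\xi_1=\xi_2=0$.

*The case $\Omega_0=0$.* Let $\Pi$ be the spectral projection onto $H>\lambda$, and let $T=|\lambda-H|\ge D\varepsilon^2$. We first show that
$$(f,(T-3u^2)f)\ge\tfrac16D\varepsilon^2\|f\|^2\qquad\text{for }f\perp u. \tag{19}$$

The operator $K=T^{-1/2}u^2T^{-1/2}$ has the same nonzero eigenvalues as $uT^{-1}u=R(\lambda)+O(\varepsilon^2)$. These tend to the eigenvalues of (18) with $\Gamma=2$, $k=1$ and the plus sign. They are the even Pöschl-Teller values $1,\frac16,\frac1{15},\dots$. By (1), $T^{1/2}u$ is an eigenvector for the first, up to a relative error $O(\varepsilon)$.

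Equation (4) and the resolvent kernel give
$$(u,Tu)\simeq\sum u_j^4\simeq\tfrac43D\varepsilon^2P,\qquad (u,T^{-1}u)\simeq \frac{IP}{D\varepsilon^2}.$$
Here $I=(S,(1-\partial_s^2)^{-1}S)$ on the half-line, with a Neumann condition. The Cauchy-Schwarz inequality yields
$$1-I\ge\frac{\|S'\|^4}{\|S'\|^2+\|S''\|^2}=\frac{1/9}{1/3+7/15}=\frac5{36}.$$
The squared cosine of the angle between $T^{1/2}u$ and $T^{-1/2}u$ therefore tends to $3/(4I)\ge27/31$. On vectors orthogonal to $T^{-1/2}u$, the quadratic form of $3K$ is thus at most
$$3\Big(\frac16+\frac56\cdot\frac4{31}\Big)+o(1)=\frac{51}{62}+o(1).$$
This proves (19).

Put $L_n=\lambda-H-nu^2$ and $f_\pm=\xi_1\pm\xi_2$, so that $L_3f_+=\Omega f_-$ and $L_1f_-=\Omega f_+$. Since $L_1u=0$, we have $f_+\perp u$. Let $f_\perp$ be the part of $f_-$ orthogonal to $u$. Then
$$(f_+,L_3f_+)+(f_\perp,L_1f_\perp)=2\Omega\operatorname{Re}(f_+,f_-)=0, \tag{20}$$
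because the left side is real and $\Omega$ is not.

Since $\Omega\to0$, projecting $L_1L_3f_+=\Omega^2f_+$ gives $\|\Pi f_+\|=O(\varepsilon^2)\|f_+\|$. Projecting $L_1f_\perp=\Omega f_+$ then gives $\|\Pi f_\perp\|=O(\varepsilon^2)(\|f_+\|+\|f_\perp\|)$. As $\lambda-H=T-2T\Pi$, Eq. (19) bounds the left side of (20) below by
$$\big(\tfrac16D\varepsilon^2-O(\varepsilon^4)\big)\big(\|f_+\|^2+\|f_\perp\|^2\big).$$
Hence $f_+=0$, and then $f_-=0$. ∎

## V. CONCLUSIONS

The thresholdless mode of the strong-bond trimer is one instance of a general rule. In a gap without linear edge states, such a mode occurs exactly when the band-edge Bloch wave vanishes on the first missing site. This is a single condition on the array, and it can be met without mirror symmetry. When it is slightly violated on the side without edge states, the threshold grows linearly according to (5). This could be tested in arrays like those of Ref. [3].

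For the trimer, fundamental edge solitons fill the gap and have bounded norm. Their uniqueness at large amplitude for $v<w<2v$ remains open. Our stability result is spectral, applies to small amplitudes, and omits the ratio $v/w=\sqrt{3/8}$.

## APPENDIX: NONDEGENERACY FOR $w\ge2v$

Let $v=1$, $w\ge2$ and $\alpha,\beta>0$, and let $u$ be fundamental. We use a Sturm comparison between the linearized equation and the equation for the difference of neighboring cells. The cell index $n$ is dropped, and a prime denotes cell $n-1$, with $a_0=c_0$. Thus $p=c'$ and $q=a$.

### 1. Bounds on the profile

Put $A=a'-a$, $B=b'-b$, $C=c'-c$ and $k=\omega+b^2+bb'+b'^2$. By (13) and (14),
$$A=g(b')-d,\qquad C=g(b)-d,\qquad A-C=kB,\qquad A+C\ge(\omega\Lambda-2)d>0 .$$
So $a_n+c_n$ decreases to zero, which gives $a_n>|c_n|$ and $a_n>g(b_n)/2$. Also $a_n>|c_{n-1}|$, since $M_n,d_n>0$.

If $\omega\ge1$, then $wc'=g(a)-b\ge c/\omega$. A negative $c_n$ would then grow exponentially, so all $c_n\ge0$.

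If $\omega<1$, then $-wc'<[(2-\omega^2)b-\omega b^3]/2$. Maximizing over $b$ and using $w\omega>2-\omega^2$, we find
$$c_n<0\ \Longrightarrow\ 9c_n^2<\tfrac13\omega(2-\omega^2)<0.363,\qquad |c_n|<0.201. \tag{A1}$$

### 2. Comparison of angles

For a potential $V\ge0$, the equation $(H+\omega+V)y=0$ carries $(y^a_{n+1},y^c_n)$ to $(y^a_n,y^c_{n-1})$ through
$$y^b=wy^a_{n+1}-(\omega+V_c)y^c,\qquad y^a=y^c+(\omega+V_b)y^b,\qquad wy^c_{n-1}=(\omega+V_a)y^a-y^b .$$
If $\tilde y$ belongs to another potential $\tilde V$, the Wronskian $w(y^a_{n+1}\tilde y^c_n-y^c_n\tilde y^a_{n+1})$ increases in this step by $\sum_{\rm cell}(\tilde V-V)y\tilde y$.

Measure angles counterclockwise from $(1,-1)$, so that $(0,\pi)$ is the half-plane where the components have positive sum. Since $w+\omega>2/\omega$,
$$y^a>0\ \text{ and }\ y^a+y^c\ge0\quad\Longrightarrow\quad y^a+y^c_{n-1}>0. \tag{A2}$$
This applies to the input $(1,-1)$. We may therefore lift each step to a map of angles that sends $0$ into $(0,\pi)$. The lifted map is increasing in the angle and nondecreasing in $V$.

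The soliton itself solves the equation with $V=u^2$. The difference $(A,B,C)$ solves it with $W=u^2+uu'+u'^2$. By (15), the vector $(A_{n+1},C_n)$ has an angle $\theta_n\in(0,\pi)$ for $n\ge1$. Define
$$x_a=a'+2a,\qquad \sigma_a=A^2x_a,$$
and likewise for $b$ and $c$. Then $W_a-3a^2=Ax_a$, and likewise for $b$ and $c$.

**Claim.** *For $n\ge2$, the step with $V=3u^2$ maps $\theta_n$ to an angle at most $\theta_{n-1}$.*

It suffices to propagate $(A_{n+1},C_n)$ with some $V\ge3u^2$ and to check two things: the hypothesis of (A2), and that the Wronskian $E$ of the result with $(A_n,C_{n-1})$ is nonnegative.

*Case $B\ge0$.* Here $A\ge|C|$ and $x_a>|x_c|$. If $Cx_c\ge0$, take $V=W$. Otherwise take $V_b=W_b$, and $V=3u^2$ on the other two sites. Then
$$y^b=B+\sigma_c,\qquad y^a=A+k\sigma_c,\qquad E=C\sigma_c+\sigma_ay^a .$$
Both requirements hold if $y^a\ge|C|$. This covers $C<0<x_c$, and also $C>0>x_c$ with $y^b\ge0$.

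There remains $C>0>x_c$ with $B<C^2|x_c|$. Then $c<0$, $\omega<1$, $|x_c|=3|c|-C$ and $B<4|c|^3<0.04$. From $a_{n+1}>|c|$ we get $(w+\omega)|c|<b$. Hence $q>b^3$ and $q^3<wp+b<3b$. It follows that $b<1.15$, $k<5.25$ and $9c^2k<2$.

Since $x_a-|x_c|>A+C\ge2C$,
$$\frac1{|x_c|}-\frac1{x_a}\ge\frac{2C}{9c^2-C^2}>kC .$$
Thus $y^a\ge C(1-kC|x_c|)>C|x_c|/x_a>0$, and $E>0$.

*Case $B<0$: preliminaries.* Now $Q>\alpha$. If $p\ge0$, then
$$\Lambda>2w,\qquad b>wd,\qquad b'>wd/2. \tag{A3}$$
The first two bounds follow from $\Lambda\ge w+\omega+Q$ and (14). For the third, use
$$b'=wd-p(p^2-\alpha)=wd_{n-1}+a'(a'^2-\alpha).$$
If $p^2\le\alpha$, then $b'\ge wd$. Otherwise $a'>p$ gives $b'>p(p^2-\alpha)=wd-b'$.

*Case $B<0$, $\omega\ge1$.* By (A3), $A>0$, and so $C>k|B|$. We first show that $k^3x_c\ge x_b$.

- For $\omega\ge3/2$, we have $x_c\ge C>b$, $k^3>3$ and $x_b<3b$.
- For $\omega<3/2$, we have $q\ge b>2d$, so $3p^2>Q>2-\omega\ge\omega^{-5}$. Thus $x_c\ge p>0.57\,\omega^{-5/2}$, whereas $x_b/k^3\le2\sqrt{k-\omega}/k^3<0.52\,\omega^{-5/2}$.

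Consequently $k\sigma_c\ge\sigma_b$. Take $V_a=W_a$, and $V=3u^2$ on the other two sites. Then
$$y^a=A-\sigma_b+(\omega+3b^2)\sigma_c\ge A>0,\qquad E=C\sigma_c+\sigma_b(B+\sigma_c)\ge0 .$$

*Case $B<0$, $\omega<1$.* We show that this cannot occur. The conditions $w\ge2$ and $\beta>0$ give
$$Q>\alpha>1,\qquad w+\omega>2.73,\qquad \omega w>1.46,\qquad \omega\alpha>0.92 .$$
If $p\le0$, then $d\ge q$ and $d^2\ge Q>1$. By (14), $b>1.36d$, which contradicts $g(b)<2q$.

So $p>0$, and (A1) and (A3) give $1.46d+8d^3<g(b)<p+d+0.21$. If $p<1.2d$, then $Q>1$ forces $d>0.52$, which violates this inequality. Hence $p\ge1.2d$.

With $G=a'-p=g(b')>0.73d$, it follows that $J=a'^2+a'p+p^2>2Q>2\alpha$. By (13),
$$w(c_{n-2}-q)=(\omega+J)G-2b'>0 .$$
The slope of $g$ beyond $q$ exceeds $\omega+3\alpha>2w$. Using $b>b'$ and $b'\le G/\omega$, we obtain
$$b_{n-2}=wa'-g(c_{n-2})<(w-2\omega-2J)G+3b'<\frac{G}{\omega}(3-\omega w-2\omega\alpha)<0 .$$
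This contradiction completes the proof of the Claim.

As $n\to\infty$, both $u$ and $(A,B,C)$ align with the decaying linear solution, whose direction attracts under backward iteration. Let $\vartheta_n$ be the angle of the decaying solution for $V=3u^2$. Iterating from infinity, monotonicity and the Claim give
$$\operatorname{angle}(a_{n+1},c_n)\le\vartheta_n\quad(n\ge0),\qquad \vartheta_n\le\theta_n\quad(n\ge1). \tag{A4}$$

### 3. The first cell

Now $n=1$, $b'=0$ and $p^2>\alpha$. A kernel vector of $\lambda-H-3u^2$ must have $(y^a_1,y^c_0)$ parallel to $(\omega+3p^2,w)$. The angle $\theta_e$ of this vector exceeds $\pi/4$ and is smaller than that of $(q,p)$. By (A4), $\theta_e<\vartheta_0$. It therefore suffices to prove $\vartheta_0\le5\pi/4$.

Propagate $(A_2,C_1)$ with $V=3u^2$. We have
$$C=b(\zeta+b^2),\qquad \zeta=\omega-1/\Lambda>0,\qquad y^b=\sigma_c-b .$$
If $y^b\ge0$, then (A2) applies and we are done. So let $\sigma_c<b$. We prove $y^c_0\ge0$, which gives the required bound on the angle.

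If $\omega\ge1$, then $x_c\ge C$. If $\omega<1$, then $p>1$ and $x_c>0.59$. Since $C\ge b^3$, in both cases $b<1.2$. Hence
$$d(2q+p)=\frac{b(2q+p)}{\Lambda}\le \frac b{\sqrt2}<w,$$
which means that $\omega+3q^2<\Lambda$. Therefore $y^c_0\ge0$ follows from $C\ge(\zeta+3b^2)(b-\sigma_c)$, that is, from
$$x_c\Phi\ge1,\qquad \Phi=\frac{(\zeta+b^2)^2(\zeta+3b^2)}{2b}=\frac{C^3}{2b^4}+\frac{C^2}{b}. \tag{A5}$$

Minimizing over $b$ gives $\Phi>2.46\,\zeta^{5/2}$. Also $\Lambda>\max(4,8-2\omega)$. We check (A5) in four ranges.

(i) For $\omega\ge3/2$, we have $\zeta>5/4$ and $x_c\ge\zeta b$. So $x_c\Phi\ge\zeta^4/2>1$.

(ii) For $1\le\omega<3/2$, we have $\zeta>5/6$ and $x_c\ge p>0.7$. So $x_c\Phi>1.09$.

(iii) For $2/3\le\omega<1$, we have $\zeta>1/2$ and $x_c>\max(3-2C,\,0.59)$. At fixed $C$, $\Phi$ decreases with $b$, so it is bounded below by its value at $\zeta=1/2$. This gives the following bounds, and the product in each column exceeds 1.

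| $C$ | $(0,\frac13]$ | $[\frac13,\frac23]$ | $[\frac23,1]$ | $[1,\infty)$ |
|---|---|---|---|---|
| $\Phi>$ | $0.43$ | $0.62$ | $1.28$ | $2.18$ |
| $x_c>$ | $7/3$ | $5/3$ | $1$ | $0.59$ |

(iv) For $\omega<2/3$, we have $\omega p^2>10/9$, $p>1.29$ and $\zeta>13\omega/16$. At $n=1$, (A4) gives $a_2p\ge cq$, or equivalently $b\ge cC(p+c)$. If $C\le p/3$, this would imply
$$1\ge\frac{10}9\zeta p^2>\frac{1300}{1296}.$$
Hence $p/3<C<p+0.21$. Since $b^3\le C$, we have $x_c\Phi\ge\frac32C^{5/3}(3p-2C)$. This function of $C$ is unimodal and exceeds 1 at both ends of the interval.

Thus $\lambda-H-3u^2$ has no kernel. Being a compact perturbation of the invertible operator $\lambda-H$, it is invertible. ∎

## REFERENCES

[1] D. Smirnova, D. Leykam, Y. Chong, and Y. Kivshar, Appl. Phys. Rev. **7**, 021306 (2020).

[2] K. G. Makris, S. Suntsov, D. N. Christodoulides, G. I. Stegeman, and A. Haché, Opt. Lett. **30**, 2466 (2005).

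[3] Y. V. Kartashov et al., Phys. Rev. Lett. **128**, 093901 (2022).

[4] A. Anastasiadis, G. Styliaris, R. Chaunsali, G. Theocharis, and F. K. Diakonos, Phys. Rev. B **106**, 085109 (2022).

[5] M. Johansson, "Thresholdless nonlinearity-induced edge solitons in trimer arrays," arXiv:2502.19330 (2025).

[6] Y. V. Bludov, Y. V. Kartashov, and V. V. Konotop, "Thresholdless surface solitons," arXiv:1009.2788 (2010).

[7] T. Dohnal, M. Plum, and W. Reichel, "Surface gap soliton ground states for the nonlinear Schrödinger equation," arXiv:1011.2886 (2010).

[8] D. E. Pelinovsky, A. A. Sukhorukov, and Y. S. Kivshar, Phys. Rev. E **70**, 036618 (2004).

[9] B. Ilan and M. I. Weinstein, Multiscale Model. Simul. **8**, 1055 (2010).

[10] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, Providence, 2000), Chap. 7.

[11] A. Iantchenko and E. Korotyaev, "Periodic Jacobi operator with finitely supported perturbation on the half-lattice," arXiv:1004.2664 (2010).

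[12] J. Zak, Phys. Rev. B **32**, 2218 (1985).
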